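\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\T}{\mathsf t}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The non-Ramanujan spectrum of arithmetic bigraphs}
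\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evra, Feigon, Maurischat and Parzanchevski (EFMP) constructed $(p^3+1,p+1)$-regular Cayley bigraphs $X^{p,q}$ of $PSL_3(\F_q)$ and $PSU_3(\F_q)$ which violate the Ramanujan property by one pair of non-backtracking eigenvalues. They bounded its multiplicity by $O_\varepsilon(|X^{p,q}|^{3/8+\varepsilon})$. We compute this multiplicity: for primes $q\ge5$ it is $(q^3-1)/3$ or $(q^3-5)/3$, according to $q$ modulo $3$. We also find the representation on the exceptional eigenspace, which decides exactly which Schreier quotients are Ramanujan. The largest ones have order of magnitude $q^7$.

For every definite unitary group in three variables over $\Q$, we show that a principal congruence tower is either entirely Ramanujan or attains the exponent $3/8$. We prove the conjectured Ramanujan property of the Gauss lattice, and disprove the local conjecture from which EFMP derived it. Finally, the girth of $X^{p,q}$ is $4\log_pq+O(1)$, and its diameter is at least $6\log_pq-7$.
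\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite connected $(K+1,k+1)$-regular bigraph with $K>k$, let $A$ be its adjacency operator, and let $L$ be the side of degree $K+1$. Following \cite{EFMP}, $X$ is \emph{adj-Ramanujan} if the nontrivial eigenvalues of $A$ lie in the spectrum of the covering tree. Its \emph{excessiveness} is
\[
\mE(X)=\dim\ker(A|_L).
\]
This is the multiplicity of each of the non-backtracking eigenvalues $\pm i\sqrt K$, which are absent from the spectrum of the tree. The bigraph is \emph{Ramanujan} precisely when it is adj-Ramanujan and $\mE(X)=0$ \cite[\S\S3, 6]{EFMP}.

Congruence quotients of the Bruhat--Tits tree of $U_3(\Q_p)$ are always adj-Ramanujan, so $\mE$ measures the entire failure of the Ramanujan property. The main theorem of \cite{EFMP} (Theorem 8.3 there) concerns the Cayley bigraphs $X^{p,q}$ of the Eisenstein lattice. It shows that
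\[
0<\mE(X^{p,q})\ll_\varepsilon|X^{p,q}|^{3/8+\varepsilon},
\]
and that one Schreier quotient, with $q^2+q+1$ or $q^3+1$ left vertices, is Ramanujan. It also gives bounded cutoff, girth larger than $2\log_pq$, and diameter at most $8\log_pq+O(1)$. Here we replace the statements on the spectrum, the quotients and the girth by sharp ones, and narrow the range for the diameter.

\subsection{The Eisenstein bigraphs}

Let $\omega=\frac{-1+\sqrt{-3}}2$, let $p\equiv2\pmod3$ be prime, and put
\[
\Lambda=\{g\in M_3(\Z[\omega,1/p]):\ g^*g=I,\ g_{ii}\equiv1\ (\mathrm{mod}\ 3)\text{ for all }i\}.
\]
This group acts simply transitively on the left side of the $(p^3+1,p+1)$-regular tree $\B_p$ \cite[Thm.~5.2]{EFMP}. Its elements are congruent to $I$ modulo $\sqrt{-3}$. Their determinants are roots of unity congruent to $1$ modulo $3$, hence equal to $1$.

Let $\Gamma=\mu_3\Lambda$. For $m$ coprime to $3p$, let $\Gamma(m)$ be its principal congruence subgroup of level $m$, and set
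\[
X^{p,m}=\Gamma(m)\backslash\B_p,\qquad \bG_m=SU_3(\Z/m)/\mu_3 .
\]
Then $X^{p,m}$ is a Cayley bigraph of $\bG_m$. For a prime $m=q$ it is the bigraph of \cite[Thm.~8.3]{EFMP}, and $\bG_q$ is $PSL_3(\F_q)$ or $PSU_3(\F_q)$. As in that paper, quotients by non-free actions are weighted, so that functions on a quotient are the invariant functions on the tree.

\begin{example}
Let $q\equiv1\pmod3$. We shall see that $\ker(A|_L)$ consists of two copies of
\[
\{f:\F_q^3\to\C\ :\ f(\omega x)=f(x),\ f(-x)=-f(x)\}.
\]
Thus $\mE(X^{p,7})=114$ for every $p$. A dihedral subgroup of order $16$ in $PSL_3(\F_7)$ fixes no such function except zero. Dividing by it gives a Ramanujan bigraph with $117306$ left vertices, whereas the quotient on $\mathbb P^2(\F_7)$ has $57$.
\end{example}

Let $J_n=\{0,1,\dots,n\}\setminus\{n-1\}$, and let $h(n)$ be the number of triples in $J_n^3$ whose sum is divisible by $6$. For a matrix $g$ write $d(g)=\dim\ker(g-I)$.

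\begin{thm}\label{thm:main}
Let $p\equiv2\pmod3$ be prime, let $m$ be coprime to $3p$, and let $q\ge5$ be a prime different from $p$.
\begin{enumerate}
\item Each of the non-backtracking eigenvalues $\pm ip^{3/2}$ of $X^{p,m}$ has multiplicity
\[
\mE(X^{p,m})=2\sum_{e\mid m}\mu(e)\Big(\frac e3\Big)h(m/e).
\]
In particular, $\mE(X^{p,2})=4$ for odd $p$, and
\[
\mE(X^{p,q})=\begin{cases}(q^3-1)/3&q\equiv1\pmod3,\\(q^3-5)/3&q\equiv2\pmod3.\end{cases}
\]
\item The character of $\bG_q$ on $\ker(A|_L)$ is $2\xi_q$, where
\[
\xi_q(g)=\begin{cases}\phantom-\frac16\sum_{\zeta^6=1}\zeta^3\,q^{d(\zeta g)}&q\equiv1\pmod3,\\[3pt]
-\frac16\sum_{\zeta^6=1}(-q)^{d(\zeta g)}&q\equiv2\pmod3.\end{cases}
\]
For $H\le\bG_q$, the Schreier bigraph $H\backslash X^{p,q}$ is Ramanujan if and only if $\sum_{g\in H}\xi_q(g)=0$. When $q\equiv1\pmod3$, this means that each vector of $\F_q^3$ is sent to its negative by some element of the preimage of $H$ in $SL_3(\F_q)$.
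\item Some subgroup $H$ of order $2q+2$ gives a Ramanujan quotient, which has $(\frac16+o(1))q^7$ left vertices. No subgroup of order less than $q$ gives one.
\item If $m^2>4p$, then
$4\log_pm-4\le\operatorname{girth}(X^{p,m})\le4\log_pm+9$.
\item The diameter of $X^{p,m}$ is at least $6\log_pm-7$.
\end{enumerate}
\end{thm}

Bounds on the covering exponent $\kappa(\Lambda)\in[1,2]$ are asked for in \cite[\S8.5]{EFMP}. Part (5) gives $\kappa(\Lambda)\ge\frac32$. We have not been able to determine this exponent.

\begin{question}
Is the diameter of $X^{p,q}$ equal to $(6+o(1))\log_pq$?
\end{question}

\subsection{Other lattices}

Let $E$ be an imaginary quadratic field with quadratic character $\epsilon$, and let $V$ be a positive definite Hermitian space of dimension three over $E$. Write $U$ for its unitary group, $Z$ for the center of $U$, and $G=SU(V)$. Let $p$ be inert in $E$. Let $K=\prod K_\ell\le G(\A_f)$ be compact and open, with $K_p$ the stabilizer of a left vertex of $\B_p$, and set
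\[
X_K=\Big(G(\Q)\cap\prod_{\ell\ne p}K_\ell\Big)\Big\backslash\B_p .
\]
Fix a finite set of primes $S\supseteq\{2,3,p\}$, outside of which $E$ is unramified and $K_\ell$ is the stabilizer of a self-dual lattice. For $m$ coprime to $S$, let $K(m)$ be the principal congruence subgroup of $K$.

\begin{thm}\label{thm:tower}
There is a constant $c_K\ge0$, given by \eqref{eq:cK}, such that for all $m$ coprime to $S$,
\[
\mE(X_{K(m)})=c_K\,m^3\prod_{\ell\mid m}\big(1-\epsilon(\ell)\ell^{-3}\big)+O_K\big(2^{\#\{\ell\mid m\}}\big).
\]
If $c_K=0$, then every $X_{K(m)}$ is Ramanujan. If $c_K>0$, then $\mE(X_{K(m)})\asymp|X_{K(m)}|^{3/8}$ for large $m$.
\end{thm}

The Gauss lattice of \cite{EP} belongs to $E=\Q(i)$, the standard Hermitian form, and the level
\[
K_2(C)=\{g\in U(\Z_2):\ g_{jj}\equiv1\ (\mathrm{mod}\ 2+2i)\text{ for all }j\}.
\]
Its Ramanujan property is conjectured in \cite{EP} and \cite[\S8.4]{EFMP}. In \cite[\S8.2]{EFMP} it is derived from Conjecture 7.8 of that paper, on levels in A-packets. We show that Conjecture 7.8 is false in general (Proposition \ref{prop:false}), and prove its consequence directly.

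\begin{thm}\label{thm:gauss}
An automorphic representation of $U$ with a nonzero $K_2(C)$-fixed vector is one-dimensional or tempered at every prime. In particular, the Gauss Cayley bigraphs are Ramanujan for all primes $p\equiv3\pmod4$ and all levels coprime to $2p$.
\end{thm}

\subsection{Number theory}

By Rogawski's work \cite{Rog90,Rog92}, as applied in \cite{EFMP}, the excessiveness comes from A-packets. The exponent $3/8$ is due to Marshall \cite{Mar}, who found it for the cohomology of Picard surfaces. See \cite{DG} for asymptotics on larger unitary groups, and \cite{DR} for earlier computations of fixed vectors in A-packets.

We use the theorem of Gelbart and Rogawski \cite{GR} that the members of these packets are Weil representations. A calculation with unitary transvections turns invariance under a congruence subgroup into invariance under a lattice in the Heisenberg group. This treats the non-tempered and the supercuspidal members together, and no root number has to be computed. In the Eisenstein case it leaves a count of theta functions on $(\C/\Z[\omega])^3$. The use of theta functions with complex multiplication in this setting goes back to Shintani; see \cite{GlR}.

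The proof of part (4) of Theorem \ref{thm:main} follows that of Biggs and Boshier \cite{BB} for the LPS graphs. Part (5) is an analogue of Sardari's lower bound for their diameter \cite{Sar}. Unitary groups of division algebras behave differently. They give Ramanujan complexes \cite{DMZ} and graphs of larger girth \cite{Gir1}; see also \cite{Gir2}.

\subsection{Organization}

Section \ref{sec:local} computes fixed vectors in local Weil representations. Section \ref{sec:global} gives a formula for $\ker(A|_L)$ at any level $K$ as above, and proves Theorem \ref{thm:tower}. Section \ref{sec:graphs} proves Theorems \ref{thm:main} and \ref{thm:gauss}.

\section{Local Representation Theory}\label{sec:local}

\subsection{Weil representations and A-packets}

Write $(x,y)$ for the Hermitian form on $V$, linear in $x$. Let $\delta\in E$ satisfy $\delta^2=\operatorname{disc}E$, and let $\psi$ be the standard character of $\Q\backslash\A$. For a place $v$ and $a\in\Q_v^\times$, the form
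\[
\langle x,y\rangle=a\Tr\big((x,y)/\delta\big)
\]
on $V_v$ is symplectic. Its Heisenberg representation is given by operators $\T(x)$, $x\in V_v$, with
$\T(x)\T(y)=\psi(\tfrac12\langle x,y\rangle)\T(x+y)$.

Fix a unitary Hecke character of $E$ extending $\epsilon$. It determines a Weil representation $\Omega_{a,v}$ of $U_v$ on the same space, with $\Omega(g)\T(x)\Omega(g)^{-1}=\T(gx)$ \cite[\S3]{GR}. Up to isomorphism, $\Omega_{a,v}$ depends only on $a$ modulo $\Nm E_v^\times$. For a unitary character $\chi$ of $Z_v$, let $\Omega_{a,v}[\chi]$ be the largest quotient on which $Z_v$ acts by $\chi$. Characters of $Z_v$ are also regarded as characters of $U_v$, through the determinant.

\begin{thm}[{\cite[\S\S12.2, 13.1]{Rog90}, \cite[Lem.~5.1.2]{GR}}]\label{thm:GR}
Let $\ell$ be a prime. The A-packets of $U_\ell$ are pairwise disjoint. Each consists of a non-tempered quotient $\pi^n$ of a principal series, together with a supercuspidal $\pi^s$ if $\ell$ does not split. They correspond bijectively to pairs $(\eta,\chi)$ of unitary characters of $Z_\ell$, the members of the packet being
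\[
\Omega_{a,\ell}[\chi]\otimes\eta,\qquad a\in\Q_\ell^\times/\Nm E_\ell^\times .
\]
Global A-packets are labelled compatibly by pairs of automorphic characters of $Z$.
\end{thm}

\begin{cor}\label{cor:res}
As representations of $G_\ell$, the $\Omega_{a,\ell}[\chi]$ are irreducible and pairwise inequivalent.
\end{cor}

\begin{proof}
By Clifford theory, $\dim\operatorname{Hom}_{G_\ell}(\pi,\pi')$ is the number of $\eta$ with $\pi\otimes\eta\cong\pi'$, for irreducible unitary representations $\pi,\pi'$ of $U_\ell$. Now apply Theorem \ref{thm:GR}.
\end{proof}

\subsection{Invariant vectors}

Let $C_v$ be the maximal compact subgroup of $Z_v$. It equals $Z_v$ unless $v$ splits.

\begin{defn}
Let $K_\ell\le G_\ell$ be compact and open. If $\ell$ does not split, put $W_{a,\ell}=\Omega_{a,\ell}^{K_\ell}$.

If $\ell$ splits, identify $U_\ell$ with $GL_3(\Q_\ell)$ so that $K_\ell\le SL_3(\Z_\ell)$. Then $\Omega_{a,\ell}$ is the unitarily normalized linear action on $C_c^\infty(\Q_\ell^3)$, twisted by a unitary character. Let $W_{a,\ell}$ be the space of $K_\ell$-invariant functions supported on the primitive vectors of $\Z_\ell^3$.

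Finally, put $K_\infty=G(\R)$ and $W_{a,\infty}=\Omega_{a,\infty}^{K_\infty}$. In the Fock model on polynomials in three variables, this is the line of constants, which we call the Gaussian line.
\end{defn}

At every place we have
\begin{equation}\label{eq:eigenspace}
\Omega_{a,v}[\chi]^{K_v}\ \cong\ \text{the $\chi|_{C_v}$-eigenspace of }W_{a,v}.
\end{equation}
Only the split case needs comment. There $\ell\in Z_\ell$ acts on the quotient $f\mapsto f(0)$ by a scalar whose absolute value is not $1$. So the origin may be removed when taking $\chi$-coinvariants, and the primitive vectors are a fundamental domain for $\ell^\Z$ on what remains.

Suppose that $\ell$ is odd or inert, that $M\subset V_\ell$ is a self-dual lattice, and that $a\in\Z_\ell$. Then
\[
\T^+(x)=\psi\big(\tfrac12a(x,x)\big)\T(x)\qquad(x\in M)
\]
is a representation of the additive group $M$. For $\ell=2$ this uses the congruence $\Tr z\equiv\Tr(z/\delta)\pmod2$ on the ring of integers $\mO_\ell$. Let $\Theta_{a,\ell}$ be the space of $\T^+(M)$-fixed vectors. It is preserved by the stabilizer $U(\Z_\ell)$ of $M$. The symplectic dual of $M$ is $a^{-1}M$, so
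\[
\dim\Theta_{a,\ell}=\ell^{3\ord_\ell a}.
\]
Let $G(\ell^k)\le G(\Z_\ell)$ be the principal congruence subgroup of level $\ell^k$.

\begin{prop}\label{prop:local}
The spaces $W_{a,\ell}$ are finite-dimensional. Moreover:
\begin{enumerate}
\item Let $\ell$ be inert and $K_\ell=G(\ell^k)$, $k\ge0$. Choose $a$ in its class so that $\ord_\ell a\in\{k,k-1\}$. Then $W_{a,\ell}=\Theta_{a,\ell}$, except that $W_{a,\ell}=0$ when $\ord_\ell a=-1$.
\item Let $\ell$ be odd and split, $K_\ell=G(\ell^k)$ and $\ord_\ell a=k$. As representations of $U(\Z_\ell)$, we have $\Theta_{a,\ell}\cong W_{a,\ell}\oplus\Theta_{a/\ell,\ell}$ if $k\ge1$, and $\Theta_{a,\ell}\cong W_{a,\ell}$ if $k=0$.
\item Let $E=\Q(\omega)$ with the standard form, $\ell=3$, $a\in\Z_3^\times$, and
\begin{equation}\label{eq:K3}
K_3=\{g\in G(\Z_3):\ g\equiv I\ (\mathrm{mod}\ \sqrt{-3}),\quad g_{11}\equiv g_{22}\equiv g_{33}\ (\mathrm{mod}\ 3)\}.
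\end{equation}
Then $W_{a,3}$ is the line $\Theta_{a,3}$.
\end{enumerate}
\end{prop}

For an isotropic vector $y\ne0$ and $s\in\Q_\ell$, define the transvection $n_y(s)\in G_\ell$ by
\[
n_y(s)x=x+s\delta(x,y)y .
\]

\begin{lem}\label{lem:transvection}
Suppose that $\ell$ does not split. Let $s\neq0$ and $\mathfrak b=\{z\in E_\ell:asz\bar z\in\Z_\ell\}$. A vector of $\Omega_{a,\ell}$ is fixed by $n_y(s\Z_\ell)$ if and only if it is fixed by $\T(cy)$ for all $c\in(a\mathfrak b)^{-1}$.
\end{lem}

\begin{proof}
Use the mixed model attached to the isotropic subspace $E_\ell y$ \cite[Ch.~2]{MVW}. It consists of vector-valued functions of $z=(x,y)\in E_\ell$. Up to the signs of the arguments, $\T(cy)$ and $n_y(s)$ multiply these functions by
\[
\psi\big(a\Tr(c\bar z/\delta)\big)\qquad\text{and}\qquad\psi\big(\tfrac12\langle n_y(s)x,x\rangle\big)=\psi(asz\bar z).
\]
No extra character of $s$ appears. Indeed, $G_\ell$ is perfect, so it acts through the metaplectic double cover, and the additive group $\Q_\ell$ has no character of order two.

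Since $E_\ell$ is a field, $\mathfrak b$ is a fractional ideal. Each of the two conditions therefore says that the function is supported on $\mathfrak b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
If $\ell$ does not split, apply the lemma to an isotropic basis of $V_\ell$. It shows that $W_{a,\ell}$ is fixed by the Heisenberg operators of a lattice, so it is finite-dimensional. If $\ell$ splits, then $K_\ell$ has finitely many orbits on the primitive vectors.

(1) Take an orthonormal basis $e_1,e_2,e_3$ of $M$, and consider the isotropic vectors $y=e_i+ce_j$ with $i\neq j$ and $c\bar c=-1$. They span $M$ over $\mO_\ell$. For $s=\ell^k$ we have $a\mathfrak b=\mO_\ell$. Thus a vector is fixed by all the groups $n_y(\ell^k\Z_\ell)\le G(\ell^k)$ if and only if it is fixed by all the $\T(\mO_\ell y)$.

If $\ord_\ell a=-1$, some commutator of these Heisenberg operators is a nontrivial scalar, and the vector is zero. Otherwise $\T=\T^+$ on isotropic vectors, and the common fixed space is $\Theta_{a,\ell}$. It remains to show that the whole of $G(\ell^k)$ fixes $\Theta_{a,\ell}$.

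Let $k\ge1$. Suppose that a Hermitian form $b$ over $\F_{\ell^2}$ vanishes on the reductions of all our $y$. The equation $b(e_i+ce_j,e_i+ce_j)=0$ is affine-linear in $c$ on the conic $c\bar c=-1$, which has $\ell+1\ge3$ points. Hence $b_{ij}=0$ and $b_{ii}=b_{jj}$, so $b$ is scalar. By duality, the matrices $\delta yy^*$ span $\mathfrak{su}_3(\F_\ell)$. So our transvections generate each quotient $G(\ell^j)/G(\ell^{j+1})$ with $j\ge k$, and they generate $G(\ell^k)$ topologically.

If $k=0$ and $a$ is a unit, the case $k=1$ shows that $G(\ell)$ fixes the line $\Theta_{a,\ell}$. This line is $U(\Z_\ell)$-stable, and $SU_3(\F_\ell)$ is the commutator subgroup of $U_3(\F_\ell)$, also for $\ell=2$. So $G(\Z_\ell)$ fixes it.

(2) Here $\Theta_{a,\ell}$ is the space of functions on $a^{-1}\Z_\ell^3/\Z_\ell^3\cong(\Z/\ell^k)^3$. For $k\ge1$, separate the primitive vectors from the others. For $k=0$, both spaces are lines on which $U(\Z_\ell)$ acts by the twisting character.

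(3) Choose $u\in\mO_3$ with $u\bar u=-2$. The isotropic vectors $y=(\pm1,\pm1,u)$ span $M$. The diagonal entries of $n_y(s)=I+s\delta yy^*$ are congruent modulo $3$ for $s\in\Z_3$, so $n_y(\Z_3)\le K_3$. The lemma gives $W_{a,3}\subseteq\Theta_{a,3}$.

The metaplectic double cover splits over $Sp(M)$ by operators which fix this line \cite[Ch.~2]{MVW}. Hence $K_3$ acts on the line by a character of order at most two. This character is trivial, as $K_3$ is a pro-$3$ group.
\end{proof}

Let $\ell\ge5$ be unramified and $\ord_\ell a=1$. Then $\Theta_{a,\ell}$ is the Heisenberg representation of $\ell^{-1}M/M$. Up to a character, which is trivial on the perfect group $G(\Z_\ell)$, the group $U(\Z_\ell)$ therefore acts on it by the Weil representation of $U(\F_\ell)$. By \cite{Ger}, the character of the latter is
\begin{equation}\label{eq:gerardin}
g\mapsto\ell^{d(g)}\quad(\ell\text{ split}),\qquad\qquad g\mapsto-(-\ell)^{d(g)}\quad(\ell\text{ inert}).
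\end{equation}

\subsection{Levels in A-packets}

Conjecture 7.8 of \cite{EFMP} asserts that an open subgroup of $U(\Z_\ell)$ which fixes no nonzero vector of $\pi^n$ also fixes none in $\pi^s$.

\begin{prop}\label{prop:false}
This assertion fails at every inert prime $\ell\ge5$ for which $U(\Z_\ell)$ stabilizes a self-dual lattice.
\end{prop}

\begin{proof}
Averaging \eqref{eq:gerardin} over the center gives a $Z_\ell$-eigenspace $\sigma\subset\Theta_{\ell,\ell}$ of dimension $\ell^2-\ell$, on which nontrivial transvections have trace $-\ell$. So a group of $\ell$ transvections fixes no nonzero vector of $\sigma$. Let $\chi$ be the central character of $\sigma$. Then $\Omega_{\ell,\ell}[\chi]^{G(\ell)}=\sigma$, which cannot occur in a principal series. Hence $\pi^s=\Omega_{\ell,\ell}[\chi]$ and $\pi^n=\Omega_{1,\ell}[\chi]$. Proposition \ref{prop:local}(1) gives $\dim(\pi^n)^{G(\ell)}\le1$.

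Write $Z_\ell=\langle u\rangle\times Z'$, with $u$ of order $\ell+1$ and $Z'$ pro-$\ell$. By \eqref{eq:gerardin}, the trace of $g=\diag(u,1,1)$ on $\sigma$ has absolute value $\ell-1$. So $g$ is not scalar on $\sigma$, and has an eigenvalue $\lambda$ there which does not occur in $(\pi^n)^{G(\ell)}$.

Choose $\eta$ with $\eta(u)=\lambda^{-1}$ and with $\eta^3\chi=1$ on $Z'$. The open subgroup $\langle g\rangle Z'G(\ell)$ fixes a nonzero vector of $\pi^s\otimes\eta$, and none of $\pi^n\otimes\eta$.
\end{proof}

\section{Automorphic Representation Theory}\label{sec:global}

\subsection{Statement of the formula}

Let $\mu_E$ be the group of roots of unity in $E$, let $C=\prod_vC_v$, and let $h_Z=[Z(\A):Z(\Q)C]$. Note that $Z(\Q)\cap C=\mu_E$. For $a\in\Q^\times$, let $W_a=\bigotimes_vW_{a,v}$. This is a finite-dimensional representation of $C$, since almost all of its factors are trivial lines.

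\begin{thm}\label{thm:formula}
For the bigraph $X_K$ there is an isomorphism
\[
\ker(A|_L)\ \cong\bigoplus_{a\in\Q^\times/\Nm E^\times}\big(W_a^{\mu_E}\big)^{\oplus h_Z}.
\]
It is $G(\Z_\ell)$-equivariant at each $\ell\neq p$ for which $K_\ell$ is a principal congruence subgroup.
\end{thm}

We use the following results of Rogawski \cite{Rog90,Rog92}, combined with known cases of the Ramanujan conjecture. They are collected in \cite[Prop.~6.4, Thms.~7.2 and 7.13, Prop.~7.14, Cor.~7.15]{EFMP}.

\begin{thm}\label{thm:Rog}
\begin{enumerate}
\item An automorphic representation $\pi$ of $U$ is one-dimensional, or tempered at all primes, or a member of a global A-packet. If $p$ is inert and $\pi_p$ is spherical, the last case holds if and only if $A$ annihilates the spherical vector.
\item The members of a global A-packet share one archimedean component. Their finite components are chosen freely from the local packets, with $\pi^n$ at almost all primes. A member has automorphic multiplicity one for one parity of the number of supercuspidal components, and zero for the other.
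\item The archimedean component is trivial for exactly two values of the label $(\eta_\infty,\chi_\infty)$.
\end{enumerate}
\end{thm}

We also use Hasse's norm theorem and the product formula, in the form
\begin{equation}\label{eq:hasse}
\Q^\times/\Nm E^\times\ \xrightarrow{\ \sim\ }\ \bigoplus_{\ell<\infty}\Q_\ell^\times/\Nm E_\ell^\times .
\end{equation}
The positive classes correspond to the tuples with an even number of nontrivial entries.

\subsection{Theta lifts}

For $a\in\Q^\times$, the representation $\Omega_a=\bigotimes_v\Omega_{a,v}$ carries the theta functional $\vartheta\ne0$. It is invariant under $U(\Q)$, and under $\T(x)$ for rational $x$.

\begin{lem}\label{lem:theta}
The automorphic members of A-packets with trivial archimedean component are exactly the representations $\Omega_a[\chi]\otimes\eta$ with trivial archimedean component. Here $a\in\Q^\times$, and $\chi,\eta$ are automorphic characters of $Z$.
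\end{lem}

\begin{proof}
For $\phi=\otimes\phi_v\in\Omega_a$, put
\[
\theta_\phi(g)=\int_{Z(\Q)\backslash Z(\A)}\vartheta(\Omega_a(zg)\phi)\overline{\chi(z)}\,dz .
\]
The pair $(U_1,U_3)$ lies in Weil's convergent range. The Rallis inner product formula \cite[\S2]{Li} therefore expresses $\|\theta_\phi\|^2$ as a positive multiple of
\[
\prod_v\int_{Z_v}\big(\Omega_{a,v}(z)\phi_v,\phi_v\big)\overline{\chi_v(z)}\,dz .
\]
At a nonsplit place, the factor is the squared norm of the $\chi_v$-component of $\phi_v$. The same holds at a split place, for $\chi_v|_{C_v}$, if $\phi_v$ is supported on primitive vectors. At almost all split primes, the factor is $\sum_{j\in\Z}\ell^{-3|j|/2}u^j$ with $|u|=1$, which is positive and equal to $1+O(\ell^{-3/2})$. So $\theta_\phi\neq0$ for some $\phi$ whenever $\Omega_{a,\infty}[\chi_\infty]\ne0$. The irreducible representation $\Omega_a[\chi]$ is then automorphic.

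For each sign $s$, there is a unique pair $(\eta^s_\infty,\chi^s_\infty)$ for which $\Omega_{s,\infty}[\chi_\infty^s]\otimes\eta^s_\infty$ is trivial. Let $(\eta,\chi)$ be any automorphic pair with this infinity type, and let $a$ have sign $s$. The automorphic representation $\Omega_a[\chi]\otimes\eta$ is neither tempered nor one-dimensional, so it lies in a global packet. This packet has label $(\eta,\chi)$, because local packets are disjoint. By \eqref{eq:hasse} and Theorem \ref{thm:Rog}(2), varying $a$ gives all of its automorphic members.

The two signs give different infinity types, since otherwise both parities would be automorphic in one packet. By Theorem \ref{thm:Rog}(3), no other infinity type is possible.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Strong approximation identifies $L$ with $G(\Q)\backslash G(\A_f)/K$. Let $\mathcal V$ be the span of the restrictions to $G(\A_f)$ of the automorphic forms in Lemma \ref{lem:theta}. We claim that
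\begin{equation}\label{eq:kernel}
\ker(A|_L)=\mathcal V^K .
\end{equation}

Let $f\in\ker(A|_L)$. Choose a compact open subgroup $K'\le U(\A_f^p)$ so small that $K'\cap G(\A_f^p)\le K$ and $U(\Q)\cap K'\le G(\Q)$. The connected component of the identity in
\[
U(\Q)\backslash\big(\B_p\times U(\A_f^p)/K'\big)
\]
then covers $X_K$. Pull $f$ back to this component and extend it by zero. The result is an automorphic form on $U$ which restricts to $f$ and is annihilated by $A$. By Theorem \ref{thm:Rog}(1), $f\in\mathcal V$.

Conversely, let $\pi$ be an automorphic member of an A-packet. The space $\pi^{G(\Z_p)}$ is spanned by eigenvectors of $U(\Z_p)$. Every character of the compact group $Z_p$ extends to an automorphic character of $Z$. So each eigenvector becomes spherical after an automorphic twist, and twisting does not change its restriction to $G$. By Theorem \ref{thm:Rog}(1), this restriction is annihilated by $A$. This proves \eqref{eq:kernel}.

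Restriction to $G(\A_f)$ is nonzero on every automorphic representation of $U$, and it forgets $\eta$. Lemma \ref{lem:theta}, multiplicity one and Corollary \ref{cor:res} now give
\[
\mathcal V\cong\bigoplus_a\bigoplus_\chi\Omega_a[\chi]^{G(\R)}.
\]
By \eqref{eq:eigenspace}, the $K$-fixed part of the summand $(a,\chi)$ is the $\chi|_C$-eigenspace of $W_a$. A character of $C$ extends to an automorphic character if and only if it is trivial on $\mu_E$, and it then has $h_Z$ extensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
By Theorem \ref{thm:formula} at level $K(m)$,
\[
\mE(X_{K(m)})=\frac{h_Z}{|\mu_E|}\sum_{\zeta\in\mu_E}\sum_a\tr(\zeta\mid W_a).
\]
Put $w_\ell=\sum_a\dim W_{a,\ell}$, summed over the local classes. By \eqref{eq:hasse}, the inner sum for $\zeta=1$ is $\prod_\ell w_\ell$. For $\ell\notin S$, Proposition \ref{prop:local} gives $w_\ell=1$ if $\ell\nmid m$, and $w_\ell=\ell^{3k}(1-\epsilon(\ell)\ell^{-3})$ if $k=\ord_\ell m\ge1$. This yields the main term, with
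\begin{equation}\label{eq:cK}
c_K=\frac{h_Z}{|\mu_E|}\prod_{\ell\in S}w_\ell .
\end{equation}

Let $\zeta\ne1$ and $\ell\mid m$, so that $\zeta-1$ is a unit at $\ell$. If $\ell$ splits, then $\zeta$ fixes no primitive vector modulo $\ell$, and its trace on $W_{a,\ell}$ is zero. If $\ell$ is inert, the operators $\T(x)$, $x\in a^{-1}M/M$, form a basis of $\operatorname{End}\Theta_{a,\ell}$. Conjugation by $\zeta$ permutes the lines they span, and fixes only the line of the identity. Hence $|\tr(\zeta\mid W_{a,\ell})|^2=1$. Only $O_K(2^{\#\{\ell\mid m\}})$ classes $a$ have $W_a\neq0$, which gives the error term.

If $c_K=0$, then some $w_\ell$ with $\ell\in S$ vanishes, and so does every $W_a$. The last assertion follows from $|X_{K(m)}|\asymp m^8$.
\end{proof}

\section{Ramanujan Bigraphs and Applications}\label{sec:graphs}

\subsection{Eisenstein case}

Let $E=\Q(\omega)$ and $M=\Z[\omega]^3$, so that $\mu_E=\mu_6$ and $h_Z=1$. We have $X^{p,m}=X_K$, where $K_3$ is given by \eqref{eq:K3} and $K_\ell=G(\ell^{\ord_\ell m})$ for $\ell\ne3$. For a nonzero integer $n$, put
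\[
\Theta_n=W_{n,\infty}\otimes\bigotimes_\ell\Theta_{n,\ell}\ \subset\ \Omega_n .
\]
This space has dimension $|n|^3$.

\begin{lem}\label{lem:weights}
For one choice of sign, the characters of $\mu_6$ on $\Theta_n$ are $\zeta\mapsto\zeta^{\pm(j_1+j_2+j_3)}$, where $(j_1,j_2,j_3)$ runs over $J_{|n|}^3$.
\end{lem}

\begin{proof}
For $\phi\in\Theta_n$ and $z\in V_\infty=\C^3$, let $F_\phi(z)=\vartheta(\T_\infty(z)\phi)$. The map $\phi\mapsto F_\phi$ is injective, because $V(\A)=V+V_\infty+\widehat M$ and the Heisenberg representation is irreducible. The invariance of $\vartheta$ gives
\[
F_{\Omega(\zeta)\phi}(z)=F_\phi(\zeta^{-1}z),\qquad
F_\phi(z)=(-1)^{n(x,x)}\psi_\infty(\tfrac12\langle x,z\rangle)F_\phi(z+x)\quad(x\in M).
\]
Since $\phi_\infty$ is Gaussian, $e^{\pi|n|(z,z)/\sqrt3}F_\phi(z)$ is holomorphic or antiholomorphic, according to the sign of $n$; see \cite{MNN}. After conjugating if necessary, it is an entire function $f$ with
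\[
f(z+x)=(-1)^{n(x,x)}\exp\Big(\tfrac{2\pi|n|}{\sqrt3}\big(z+\tfrac x2,x\big)\Big)f(z)\qquad(x\in M).
\]

In one variable and with $|n|=1$, this equation is satisfied by the Weierstrass function $\sigma$ of $\Z[\omega]$. For general $n$, the solutions in one variable are therefore $\sigma^{|n|}$ times the elliptic functions with a pole of order at most $|n|$ at $0$ and no other pole. The possible pole orders are $0,2,3,\dots,|n|$. So the orders of vanishing of the solutions at $0$ are the elements of $J_{|n|}$, and the substitution $z\mapsto\zeta z$ has eigenvalues $\zeta^j$, $j\in J_{|n|}$.

The solutions in three variables form the third tensor power of this space. By dimension, they all come from $\Theta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(3)]
(1) A class in $\Q^\times/\Nm E^\times$ is determined by its sign and by the parities of its valuations at inert primes. By Proposition \ref{prop:local}(1), only the classes $\pm m/e$ contribute, where $e$ is a product of distinct inert primes dividing $m$. For these classes, $W_{a,\ell}=\Theta_{a,\ell}$ at all nonsplit primes, including $3$.

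At a split prime $\ell\mid m$ we apply Proposition \ref{prop:local}(2). Such an $\ell$ is the norm of an element which is a unit away from $\ell$. So replacing $a$ by $a/\ell$ leaves the other local factors unchanged up to isomorphism. We obtain an identity of virtual representations of $SU_3(\Z/m)\times\mu_6$:
\begin{equation}\label{eq:mobius}
\bigoplus_aW_a=\sum_{e\mid m}\mu(e)\Big(\frac e3\Big)\big(\Theta_{m/e}+\Theta_{-m/e}\big).
\end{equation}
Lemma \ref{lem:weights} gives $\dim\Theta_{\pm n}^{\mu_6}=h(n)$, and Theorem \ref{thm:formula} gives the formula for $\mE$.

We have $h(1)=0$ and $h(2)=2$. For $1\ne\zeta\in\mu_6$, the sum $\sum_{j\in J_q}\zeta^j$ equals $\zeta$ if $q\equiv1\pmod6$, and $-\zeta^4$ if $q\equiv5\pmod6$. Hence
\begin{equation}\label{eq:traces}
\tr(\zeta\mid\Theta_{\pm q})=\begin{cases}\zeta^3&q\equiv1\pmod3,\\-1&q\equiv2\pmod3.\end{cases}
\end{equation}
Averaging over $\mu_6$ gives $h(q)=(q^3-1)/6$ and $h(q)=(q^3-5)/6$, respectively.

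(2) By \eqref{eq:mobius} and $h(1)=0$, the kernel is $\Theta_q^{\mu_6}\oplus\Theta_{-q}^{\mu_6}$. On each of $\Theta_{\pm q}$, the element $(g,\zeta)\in G(\F_q)\times\mu_6$ acts as $c(\zeta)$ times the finite Weil operator of $\zeta g$, for some character $c$ of $\mu_6$. Comparing \eqref{eq:traces} with \eqref{eq:gerardin} gives $c(\zeta)=\zeta^3$ in the split case and $c=1$ in the inert case. So both summands have character $\xi_q$.

The quotient $H\backslash X^{p,q}$ is adj-Ramanujan, and its left kernel is the space of $H$-invariants in $\ker(A|_L)$. This gives the criterion. In the split case, $\xi_q$ is the character of the odd $\mu_3$-invariant functions on $\F_q^3$. These contain no nonzero $H$-invariant function exactly when every orbit of the preimage of $H$ is closed under negation.

(3) The group $SO_3(\F_q)$ embeds in $\bG_q$. For $g\in SO_3(\F_q)$, the number $d(g)$ is odd and $d(-g)$ is even. In both the split and the inert case, the $\{\pm1\}$-invariants of $\Theta_q$ therefore have character
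\[
\tfrac12\big(q^{d(g)}-q^{d(-g)}\big)
\]
on $SO_3(\F_q)$. This is the character of the odd functions on $\F_q^3$.

Write $\F_q^3=P\oplus P^\perp$ with $P$ an anisotropic plane, and let
\[
H=\{r\oplus\det r:\ r\in O(P)\},
\]
a dihedral group of order $2q+2$. Every vector of $P$ is sent to its negative by some reflection $r$. So every vector of $\F_q^3$ is sent to its negative by some $r\oplus(-1)\in H$. Thus $H$ fixes no nonzero odd function, and the quotient is Ramanujan.

For a nonscalar matrix $g$, the numbers $d(\zeta g)$ are at most $2$ and have sum at most $3$. So $|\xi_q(g)|\le(q^2+q+4)/6$. If $\sum_{g\in H}\xi_q(g)=0$, then
\[
|H|-1\ge\frac{q^3-5}{q^2+q+4}>q-2,
\]
and hence $|H|\ge q$.
\end{proof}

\subsection{Girth and diameter}

Let $v_0$ be the left vertex fixed by $G(\Z_p)$. By \cite[(8.1)]{EFMP}, the distance from $v_0$ to $\gamma v_0$ is $2t(\gamma)$, where $t(\gamma)$ is the least $t$ for which $p^t\gamma$ is integral.

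\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Let $I\ne\gamma\in\Gamma(m)$, and choose $i$ with $\gamma e_i\ne e_i$. The number
\[
\|\gamma e_i-e_i\|^2=2-\Tr\gamma_{ii}\in(0,4]
\]
lies in $m^2\Z[1/p]$ by the left side, and in $p^{-t(\gamma)}\Z$ by the right side. Hence $p^{t(\gamma)}\ge m^2/4$, and in particular $t(\gamma)\ge2$. Since $\Gamma(m)$ is normal in the left-transitive group $\Gamma$, it acts freely on $\B_p$, and the girth is the minimum of $2t(\gamma)$. This proves the lower bound.

For the upper bound, put $n=3m$, and let $t$ be the least odd positive integer with $2p^t>n^2$. Then $2p^t-n^2\equiv1\pmod3$. The form $x^2+3y^2+3z^2$ represents every positive integer not of the form $9^k(3l+2)$ \cite{Dic}. Choose a representation of $2p^t-n^2$, and set
\[
\alpha=p^{-t}(p^t-n^2+nz\sqrt{-3}),\qquad\beta=p^{-t}n(x+y\sqrt{-3}).
\]
Then $|\alpha|^2+|\beta|^2=1$. The matrix
$\left(\begin{smallmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{smallmatrix}\right)\oplus1$
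is congruent to $I$ modulo $3m$, and is a nontrivial element of $\Gamma(m)$. The girth is thus at most $2t\le4+2\log_p(9m^2/2)<4\log_pm+9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(5)]
Consider
\[
D=\begin{pmatrix}1&1&1\\-1&-\omega&-\omega^2\\-1&-\omega^2&-\omega\end{pmatrix},\qquad g_0=\frac D{\sqrt{-3}}\in G(\Z[1/3]).
\]
The distance in $X^{p,m}$ between the left vertices $1$ and $g_0^{-1}\bmod m$ is $2t(\gamma)$, for some $\gamma\in\Gamma$ with $g_0\gamma\equiv I\pmod m$. Put $z=\tr(D\gamma)$. Since $\gamma\equiv I$ modulo $\sqrt{-3}$, we have $z\equiv1-2\omega\equiv-1$ modulo $\sqrt{-3}$. In particular $z+\bar z\ne0$.

Every $g\in SU(3)$ satisfies $\det(g-I)=\tr g-\overline{\tr g}$. Thus
\[
\frac{z+\bar z}{\sqrt{-3}}=\det(g_0\gamma-I)\equiv0\pmod{m^3}.
\]
So $p^{t(\gamma)}(z+\bar z)$ is a nonzero integer divisible by $m^3$, while $|z+\bar z|\le6\sqrt3<11$. Hence $2t(\gamma)\ge6\log_pm-2\log_p11>6\log_pm-7$.
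\end{proof}

\subsection{Gauss case}

Now let $E=\Q(i)$, with the standard form. The proof restricts automorphic forms to $SU_2$, and does not use the Weil representation.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By Theorem \ref{thm:Rog}(1), we must rule out an automorphic member $\pi$ of an A-packet with $\pi^{K_2(C)}\neq0$. Suppose that there is one.

The three matrices $\diag(-1,-1,1)$, $\diag(-1,1,-1)$ and $\diag(1,-1,-1)$ in $U(\Q_2)$ normalize $K_2(C)$, and their product is $I$. So they cannot all act by $-1$ on $\pi^{K_2(C)}$. After permuting coordinates, we may assume that $s=\diag(-1,-1,1)$ fixes a nonzero form $F\in\pi^{K_2(C)}$. By weak approximation at $2$, we may translate $F$ at the other places so that $F(1)\ne0$.

Let $B$ be the rational Hamilton quaternions. Embed their norm one group $B^1$ in $U$ by
\[
\alpha+\beta j\mapsto\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix}\oplus1,
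\]
and let $f\ne0$ be the restriction of $F$ to $B^1(\A)$. We record two properties of $f$.

First, let $\mathcal M$ be the maximal order of $B\otimes\Q_2$, and let $N=B^1(\Q_2)\cap(1+2\mathcal M)$. This subgroup is normal in $(B\otimes\Q_2)^\times$. If $1+2x\in N$, then $x$ has even trace, so its coordinates in the basis $1,i,j,k$ are integral. Thus $\alpha\equiv1\pmod2$, which means that $\alpha\equiv\pm1\pmod{2+2i}$. Hence $N\subset K_2(C)\cup sK_2(C)$, and $f$ is $N$-invariant.

Second, let $\ell$ be a large inert prime. Then $B^1(\Q_\ell)\cong SL_2(\Q_\ell)$, and $f$ is invariant under $P=B^1(\Z_\ell)$. An isotropic line modulo $\ell$ in the span of $e_1,e_2$ defines a right vertex of $\B_\ell$ adjacent to the standard left vertex. Its stabilizer $P'$ in $B^1(\Q_\ell)$ is a maximal compact subgroup adjacent to $P$, and it permutes the $\ell+1$ neighbors of this right vertex transitively. Since $A$ annihilates $F$, the average of $f$ over $P'$ is zero.

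The space $B^1(\Q)\backslash B^1(\A)$ is a closed subset of the compact space $\R_{>0}B^\times\backslash B_\A^\times$. So there is an irreducible unitary automorphic representation $\tau$ of $B^\times$ containing a form $\varphi$ with
\[
\int_{B^1(\Q)\backslash B^1(\A)}\varphi\bar f\ne0 .
\]
For large inert $\ell$, the form $\varphi$ is spherical at $\ell$, with some Hecke eigenvalue $a_\ell$. Averaging it over $P'$ and then over $P$ multiplies it by $|a_\ell|^2/(\ell+1)^2$. By the second property of $f$, the averaged form pairs to zero with $f$. Hence $a_\ell=0$.

It follows that $\tau$ is infinite-dimensional, and that $\tau$ and $\tau\otimes(\epsilon\circ\Nm)$ agree at almost all primes. By the Jacquet--Langlands correspondence \cite{JL} and strong multiplicity one, they also agree at $2$.

By the first property of $f$, the representation $\tau_2$ has a nonzero $N$-fixed vector, so it is trivial on $N$. The element $u=i+j+k$ lies in the normal subgroup $1+2\mathcal M$, so all of its commutators lie in $N$. Therefore $\tau_2(u)$ is a nonzero scalar. But $\Nm u=3$ is not a norm from $\Q_2(i)$, so twisting by $\epsilon\circ\Nm$ changes the sign of this scalar. This is a contradiction.

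The statement on bigraphs follows from \cite[Thm.~6.9]{EFMP}: a congruence quotient is Ramanujan if all automorphic representations of its level are one-dimensional or tempered at $p$.
\end{proof}

\end{document}
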